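\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tup}[1]{\overline{#1}}
\newcommand{\ld}{\operatorname{ldim}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the Schanuel property for generic powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bays, Kirby and Wilkie showed that exponentially transcendental powers satisfy a version of Schanuel's conjecture. We deduce their result, for several powers in an arbitrary exponential field, from the one-derivation case of Ax's theorem by a single induction. Neither o-minimality nor the theory of exponential algebraic closure is needed.
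\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the following theorem of Bays, Kirby and Wilkie \cite{BKW}:

\begin{thm}\label{real}
If $\lambda$ is an exponentially transcendental real number and $y_1,\ldots,y_n$ are multiplicatively independent positive reals, then
\[ \td(\tup y,\tup y^\lambda/\lambda)\ge n. \]
\end{thm}

We write $\td(X/Y)$ for the transcendence degree of $\Q(X,Y)$ over $\Q(Y)$. The hypothesis on $\lambda$ makes sense in any \emph{exponential field}, that is, any field $F$ of characteristic zero with a homomorphism $\exp\colon (F,+)\to F^\times$, which we also write as $x\mapsto e^x$. Let $A\subseteq F$. An element of $F$ is \emph{exponentially algebraic over $A$} if, for some $N$, it is a coordinate of a point of $F^N$ at which $N$ exponential polynomials
\[ f_1,\ldots,f_N\in\Z[A][X_1,\ldots,X_N,e^{X_1},\ldots,e^{X_N}] \]
vanish and their formal Jacobian $\det(\partial f_i/\partial X_j)$ does not. Otherwise it is \emph{exponentially transcendental over $A$}. We omit $A$ when it is empty. An algebraic number is a simple root of an integer polynomial, so exponentially transcendental elements are transcendental.

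Theorem~\ref{real} is the case $F=\R$, $\tup x=\log\tup y$ of the second theorem of \cite{BKW}.

\begin{thm}\label{one}
Suppose that $\lambda$ is an exponentially transcendental element of an exponential field $F$. For every $\tup x\in F^n$ whose exponentials are multiplicatively independent,
\[ \td(\exp(\tup x),\exp(\lambda\tup x)/\lambda)\ge n. \]
\end{thm}

The most general result of \cite{BKW} allows several exponents. Call $\tup\lambda=(\lambda_1,\ldots,\lambda_m)$ \emph{exponentially algebraically independent over $C$} if each $\lambda_j$ is exponentially transcendental over $C\cup\{\lambda_i: i\ne j\}$. For a subfield $K$ of $F$, let $\ld_K(X/Y)$ be the dimension of the $K$-span of $X\cup Y$ modulo the $K$-span of $Y$, and let $\ld_K(X)=\ld_K(X/\emptyset)$. We write $\ker$ for the kernel of $\exp$.

\begin{thm}\label{several}
Suppose that $C$ is a subset of an exponential field $F$ and that $\tup\lambda\in F^m$ is exponentially algebraically independent over $C$. Every finite tuple $\tup z$ from $F$ satisfies
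\[ \td(\exp(\tup z)/C,\tup\lambda)+\ld_{\Q(\tup\lambda)}(\tup z/\ker)-\ld_\Q(\tup z/\ker)\ge0. \]
\end{thm}

In \cite{BKW} the set $C$ is taken to be closed under exponential algebraicity, an assumption we shall not need. The proof there first obtains a Schanuel property for $\exp$ itself, by applying Ax's theorem \cite{Ax} to derivations $\partial_1,\ldots,\partial_m$ which respect $\exp$ on the whole of $F$ and for which $(\partial_i\lambda_j)$ is the identity matrix. The existence of such derivations is a substantial result. Over $\R$ it comes from the o-minimality of the real exponential field and a description of its definable closure. In general it comes from Kirby's theorem on extending derivations to strong extensions \cite{Kirby}. Theorem~\ref{several} is then deduced using linear disjointness, and theorem~\ref{one} using a descending chain of subspaces.

Our observation is that these derivations can be avoided by running an induction on the inequality for powers itself. The definition of exponential transcendence immediately gives one nonzero derivation on a finitely generated extension. It need not extend to $F$, and it may kill every $\lambda_j$, but it is enough. If it moves some $z_i$, then Ax's theorem lets us shorten $\tup z$. If it does not, then it moves $\lambda_m$, and we can shorten $\tup\lambda$.

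The closest earlier argument is the proof of \cite[proposition~7.1]{Kirby}, which also passes to the constants in a minimal example and applies Ax's theorem, there in combination with the extension theorem. The quantity we induct on is a form of Zilber's predimension for powers \cite{Zilber}. The matrix argument which replaces the chain of subspaces appears in work of Adiprasito and Buci\'c \cite[section~5]{AB}, who take theorem~\ref{several} as an input. A proof of Schanuel's conjecture for the complex numbers has recently been announced \cite{OpenAI}; we make no use of it.

We include a proof of the case of Ax's theorem that we need, so the paper depends only on standard field theory. A reader who grants that theorem, as is done in \cite{BKW}, needs just lemma~\ref{derivation} and section~\ref{proofs}.

\section{A derivation from exponential transcendence}

The hypothesis on the exponents enters through the following form of the Jacobian criterion; compare \cite[lemma~4.8]{Kirby}.

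\begin{lemma}\label{derivation}
Let $F$ be an exponential field, let $A\subseteq F$ and $\tup a\in F^N$, and suppose that $a_1$ is exponentially transcendental over $A$. Then the field $E=\Q(A,\tup a,e^{\tup a})$ has a derivation $\partial$, vanishing on $A$, such that $\partial e^{a_i}=e^{a_i}\partial a_i$ for all $i$ and $\partial a_i\ne0$ for some $i$.
\end{lemma}

\begin{proof}
Let $R$ be the polynomial ring $\Z[A][\tup X,\tup Y]$, and let $I$ be the ideal of polynomials vanishing at $(\tup a,e^{\tup a})$, so that $E$ is the fraction field of $R/I$. For $p\in R$, let $\nabla p\in E^N$ be the gradient of $p(\tup X,e^{\tup X})$ at $\tup a$:
\[ (\nabla p)_i=\Bigl(\frac{\partial p}{\partial X_i}+Y_i\frac{\partial p}{\partial Y_i}\Bigr)(\tup a,e^{\tup a}). \]
The vectors $\nabla p$ with $p\in I$ do not span $E^N$, since $N$ independent ones would show that $a_1$ is exponentially algebraic over $A$. So there is a nonzero $\tup v\in E^N$ with $\tup v\cdot\nabla p=0$ for all $p\in I$. The map $p\mapsto\tup v\cdot\nabla p$ therefore induces a derivation $R/I\to E$, which extends to $E$ by the quotient rule. It kills $A$, and it sends $a_i$ to $v_i$ and $e^{a_i}$ to $e^{a_i}v_i$.
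\end{proof}

\section{Ax's theorem for one derivation}

Let $E$ be a field of characteristic zero with a derivation $\partial$, and let $k$ be its field of constants. An element of $E$ which is algebraic over $k$ lies in $k$, as one sees by differentiating its minimal equation. We use the following special case of \cite[theorem~3]{Ax}.

\begin{thm}[Ax]\label{ax}
Suppose that $E$ is finitely generated over $k$. Let $r\ge1$, and let $\tup x\in E^r$ and $\tup y\in(E^\times)^r$ satisfy $\partial y_i=y_i\partial x_i$ for all $i$. If $\tup x$ is $\Q$-linearly independent modulo $k$, then $\td(\tup x,\tup y/k)\ge r+1$.
\end{thm}

The proof below is not new. It is Ax's, with a simplification of the first step due to Kirby; see the account in \cite[section~3]{Pillay}.

\begin{proof}
Suppose not. Then the $dx_i$ and $dy_i$ span a subspace of dimension at most $r$ in the $E$-vector space $\Omega_{E/k}$ of K\"ahler differentials. The linear form $du\mapsto\partial u$ is nonzero on this subspace and kills each $\omega_i=dy_i/y_i-dx_i$, so the $\omega_i$ are linearly dependent. Take a shortest nontrivial relation $\sum a_i\omega_i=0$, scaled so that some $a_i$ is $1$. The Lie derivative, the additive map on $\Omega_{E/k}$ given by $u\,dv\mapsto(\partial u)\,dv+u\,d(\partial v)$, sends $\omega_i$ to $d(\partial y_i/y_i-\partial x_i)=0$. Applying it gives the shorter relation $\sum(\partial a_i)\omega_i=0$, so every $a_i$ lies in $k$.

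Let $\tup b$ be a $\Z$-basis of the additive group generated by the $a_i$. Write $a_i=\sum_j n_{ij}b_j$ with $n_{ij}\in\Z$, and put $w_j=\prod_i y_i^{n_{ij}}$. The relation becomes
\begin{equation}\label{log}
\sum_j b_j\frac{dw_j}{w_j}=d\Bigl(\sum_i a_ix_i\Bigr).
\end{equation}
The $n_{i1}$ are not all zero, so $\partial w_1/w_1=\partial(\sum_i n_{i1}x_i)\ne0$. Hence $w_1$ belongs to a transcendence basis $(w_1,\tup t)$ of $E$ over $k$. Let $k'$ be an algebraic closure of $k(\tup t)$. By Puiseux's theorem, $E$ embeds over $k(\tup t)$ in the Laurent series field $k'((s))$, with $w_1$ going to a positive power of $s$. Evaluate \eqref{log} on the derivation $d/ds$ and compare coefficients of $s^{-1}$. This gives $\sum_j b_j\ord_s(w_j)=0$ with $\ord_s(w_1)>0$, contradicting the independence of $\tup b$.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

Fix an exponential field $F$ and a subset $C$. For finite tuples $\tup\lambda$ and $\tup z$ from $F$, put
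\[ \delta_{\tup\lambda}(\tup z)=\td(e^{\tup z}/C,\tup\lambda)+\ld_{\Q(\tup\lambda)}(\tup z)-\ld_\Q(\tup z). \]
This depends on $\tup z$ only through its $\Q$-span, because the exponential of any element of that span is algebraic over $\Q(e^{\tup z})$.

\begin{prop}\label{main}
If $\tup\lambda\in F^m$ is exponentially algebraically independent over $C$, then $\delta_{\tup\lambda}(\tup z)\ge0$ for every $\tup z\in F^n$.
\end{prop}

\begin{proof}
We use induction on $m+n$. When $m=0$ the two linear dimensions cancel, so assume $m\ge1$ and put $\tup\mu=(\lambda_1,\ldots,\lambda_{m-1})$. Apply lemma~\ref{derivation} with $A=C\cup\tup\mu$ and $\tup a=(\lambda_m,\tup z)$. We obtain a field $E$ with a derivation $\partial$, whose field of constants $k$ contains $C$ and $\tup\mu$. In particular $E$ is finitely generated over $k$.

\medskip
\emph{Case 1: every $z_i$ lies in $k$.} Then every $e^{z_i}$ lies in $k$ too. Also $\partial\lambda_m\ne0$, so $\lambda_m$ is transcendental over $k$. Thus in any algebraic relation among the $e^{z_i}$ over $\Q(C,\tup\lambda)$, or any linear relation among the $z_i$ over $\Q(\tup\lambda)$, we can clear denominators and compare coefficients of the powers of $\lambda_m$. This splits it into relations over $\Q(C,\tup\mu)$ or $\Q(\tup\mu)$ respectively. Hence $\delta_{\tup\lambda}(\tup z)=\delta_{\tup\mu}(\tup z)$, which is nonnegative by induction.

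\medskip
\emph{Case 2: some $z_i$ lies outside $k$.} Reorder $\tup z$ so that $\tup x=(z_1,\ldots,z_r)$ is a maximal subtuple which is $\Q$-linearly independent modulo $k$. Then $r\ge1$. For each $i>r$, choose an integer combination $c_i$ of $\tup x$ and $z_i$ which lies in $k$ and in which $z_i$ has nonzero coefficient. The tuple $(\tup x,\tup c)$ has the same $\Q$-span as $\tup z$. Each $e^{c_i}$ is a product of integer powers of the $e^{z_j}$, so it lies in $E$ and satisfies $\partial e^{c_i}=e^{c_i}\partial c_i=0$. The field $k(\lambda_m)$ therefore contains $C$, $\tup\lambda$, $\tup c$ and $e^{\tup c}$, and so
\begin{align*}
\delta_{\tup\lambda}(\tup z)-\delta_{\tup\lambda}(\tup c)
 &=\td(e^{\tup x}/C,\tup\lambda,e^{\tup c})+\ld_{\Q(\tup\lambda)}(\tup x/\tup c)-r\\
 &\ge\td(e^{\tup x}/k,\lambda_m)+\td(\tup x/k,\lambda_m)-r\\
 &\ge\td(\tup x,e^{\tup x}/k,\lambda_m)-r\\
 &\ge\td(\tup x,e^{\tup x}/k)-1-r.
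\end{align*}
The last line is nonnegative by theorem~\ref{ax}. Since $\tup c$ has length $n-r<n$, induction gives $\delta_{\tup\lambda}(\tup z)\ge\delta_{\tup\lambda}(\tup c)\ge0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{several}]
Put $K=\Q(\tup\lambda)$. Take a finite tuple $\tup u$ from $\ker$, large enough that $\ld_K(\tup z/\tup u)=\ld_K(\tup z/\ker)$ and $\ld_\Q(\tup z/\tup u)=\ld_\Q(\tup z/\ker)$. Each $e^{u_i}$ is $1$, so the inequality $\delta_{\tup\lambda}(\tup z,\tup u)\ge0$ of proposition~\ref{main} reads
\[ \td(e^{\tup z}/C,\tup\lambda)+\ld_K(\tup z/\ker)-\ld_\Q(\tup z/\ker)\ge\ld_\Q(\tup u)-\ld_K(\tup u). \]
The right side is nonnegative because $\Q\subseteq K$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{one}]
The tuple $\tup x$ is $\Q$-linearly independent, since $e^{\tup x}$ is multiplicatively independent. Append some of the $\lambda x_i$ to it to form a basis $\tup z=(z_1,\ldots,z_N)$ of the $\Q$-span of $(\tup x,\lambda\tup x)$. There are $q_{ij}\in\Q$ with
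\[ \lambda z_i-\sum_{j=1}^N q_{ij}z_j=0\qquad(i=1,\ldots,n). \]
These are $n$ linear relations on $\tup z$ over $\Q(\lambda)$. The first $n$ columns of their coefficient matrix form $\lambda I_n-(q_{ij})_{i,j\le n}$, which is invertible because a transcendental element is not an eigenvalue of a rational matrix. So the relations are independent, and $\ld_{\Q(\lambda)}(\tup z)\le N-n$. Proposition~\ref{main}, with $m=1$ and $C=\emptyset$, now gives
\[ \td(e^{\tup x},e^{\lambda\tup x}/\lambda)\ge\td(e^{\tup z}/\lambda)\ge N-\ld_{\Q(\lambda)}(\tup z)\ge n.\qedhere \]
\end{proof}

\end{document}
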